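\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mv}{\rightrightarrows}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cg}{cov.gon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}
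\numberwithin{equation}{section}

\title{The theorems of de Franchis and Severi for multivalued maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the finiteness theorems of de Franchis, Severi,
Kobayashi--Ochiai and Maehara from rational maps to $k$-valued maps,
in every dimension $n$. There is a constant $d=d(n,k)$ with the
following property. If an $n$-fold $X$ has no correspondence of
degrees at most $d$ with a variety which is not of general type, then
any variety $Y$ has only finitely many dominant $k$-valued maps to
$X$, and their number is bounded independently of $X$. Moreover, as
$X$ varies, all these maps arise from a finite list by composition
with correspondences of degrees at most $d$.
\end{abstract}
\maketitle

\section{\bf Introduction}

Unless stated otherwise, varieties are complex, projective and
irreducible.

Our model is the pair of theorems of de Franchis and Severi on maps
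onto curves of genus at least two. In higher dimension the first is
due to Kobayashi and Ochiai \cite{KO}. The second follows from the
work of Maehara \cite{Ma} and the boundedness of pluricanonical maps
(see \cite{HM, GP}).

\begin{thm}\label{classical}
Let $Y$ be a variety.
\begin{itemize}
\item[(i)] There are only finitely many dominant rational maps from
$Y$ to a given variety of general type.
\item[(ii)] Up to birational equivalence, $Y$ dominates only finitely
many varieties of general type.
\end{itemize}
\end{thm}

A {\it $k$-valued map} $Z:Y\mv X$ is a subvariety $Z\subset Y\times X$
which is generically finite of degree $k$ over $Y$. This is the same
as a closed point of degree $k$ of $X$ over the field $\bC(Y)$. We
call $Z$ {\it dominant} if it maps onto $X$. If in addition
$\dim Y=\dim X$ and both projections have degree at most $d$, we call
$Z$ a {\it $d$-correspondence}.

Both parts of Theorem \ref{classical} fail for $2$-valued maps. A
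hyperelliptic curve receives infinitely many of them from $\bP^1$,
and every double cover of $Y$ receives one from $Y$. In each case a
correspondence of small degree is responsible. The problem is whether
finiteness can fail for any other reason.

\begin{setup}{\bf Earlier work.}
For curves over number fields the analogous problem is well
understood. By Abramovich--Harris \cite{AH} and Frey \cite{Fr}, a
curve with infinitely many points of degree $k$ has gonality at most
$2k$. Vojta \cite{Vo} and Kadets--Vogt \cite{KV} gave genus bounds
beyond which such points are explained by a covering. For curves over
function fields see \cite{vS}. In higher dimension, points of low
degree have been studied on particular classes of varieties, such as
products of curves \cite{BFG} and double planes \cite{CCPV}; see also
the survey \cite{CM}. Cadorel, Campana and Rousseau \cite{CCR} proved
hyperbolicity statements for symmetric powers of varieties with many
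jet differentials. Theorem \ref{classical} itself has been extended
to the orbifold setting \cite{BJ, BJR}. We know of no earlier version
of it for $k\ge 2$ which applies to general varieties of dimension at
least two.
\end{setup}

We prove the following.

\begin{thm}\label{main}
For all positive integers $n$ and $k$ there is an integer $d=d(n,k)$
with the following property. For every variety $Y$ there are an
integer $N$ and finitely many dominant multivalued maps
$Z_\nu:Y\mv X_\nu$ such that, if $X$ is any $n$-fold having no
$d$-correspondence with a variety which is not of general type, then:
\begin{itemize}
\item[(i)] there are at most $N$ dominant $k$-valued maps $Y\mv X$;
\item[(ii)] each of them is the composite of some $Z_\nu$ and a
$d$-correspondence $X_\nu\mv X$.
\end{itemize}
\end{thm}

Note that $d$ depends neither on $X$ nor on $Y$, and that $Y$ may
have any dimension. Nothing is assumed about the cotangent bundle or
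the holomorphic forms of $X$. Part (ii) comes from a more precise
statement. Roughly speaking, a multivalued map is {\it simple} if it
does not factor non-trivially through a correspondence of small
degrees. The exact definition and the constant $d_0=d_0(n,k)$ are
given in Section 2.

\begin{thm}\label{severi}
Fix $Y$, $n$ and $k$. Up to birational equivalence there are only
finitely many pairs $(X,Z)$ such that
\begin{itemize}
\item[(a)] $X$ is an $n$-fold of general type with no generically
finite rational map of degree at most $d_0$ onto a ruled variety;
\item[(b)] $Z:Y\mv X$ is a simple dominant $k$-valued map.
\end{itemize}
\end{thm}

For curves and surfaces the hypothesis of Theorem \ref{main} is also
necessary, up to the value of the constant. Recall that the covering
gonality $\cg(X)$ is the least gonality of an irreducible curve
through a general point of $X$.

\begin{cor}\label{app}
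Let $X$ be a variety of dimension $n\le 2$. If $\cg(X)>2d(n,k)$, then
every variety has only finitely many dominant maps to $X$ with at
most $k$ values. If $\cg(X)\le k$, then some variety has infinitely
many.
\end{cor}

A pluricanonical form pulled back by a multivalued map has poles
along the branch divisor. We cancel them with pluricanonical forms on
$X\times X$ which vanish to high order on the diagonal. A similar
device, for jet differentials and with a very ample twist, occurs in
\cite{CCR}. The main point is Theorem \ref{key}: when the Seshadri
constant of $K_X$ is large, the common zeros of these forms give only
correspondences of bounded degree. Small Seshadri constants are
treated with the differentiation method of Ein, K\"uchle and
Lazarsfeld \cite{EKL}, in the spirit of Nadel \cite{Na} and
Hwang--Keum \cite{HK}. The two rigidity arguments adapt those of
\cite{KO} and \cite{Ma}.

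\section{\bf Notation and conventions}

All notions below are birational, so we take $X$ and $Y$ smooth
unless we say otherwise. Throughout, $n=\dim X$.

\begin{setup}{\bf Branches.}
Let $Z:Y\mv X$ be a $k$-valued map. Its fibre over a general $y\in Y$
is a set $Z(y)\subset X$ of $k$ points, which gives the {\it
classifying map} $Y\dashrightarrow\Sym^kX$. Let $Y'$ be the
normalization of $Y$ in a Galois closure of $\bC(Z)/\bC(Y)$. Over
$Y'$, the map $Z$ splits into $k$ rational maps
$f_1,\dots,f_k:Y'\dashrightarrow X$, its {\it branches}. The Galois
group permutes them transitively.

We say that $Z$ is the {\it composite} of a dominant map $Z':Y\mv X'$
and a correspondence $\Gamma:X'\mv X$ if, for general $y$, the set
$Z(y)$ is the disjoint union of the sets $\Gamma(x')$ with
$x'\in Z'(y)$. Two pairs $(X_1,Z_1)$ and $(X_2,Z_2)$ of dominant maps
from $Y$ are {\it birationally equivalent} if a birational map
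$X_1\dashrightarrow X_2$ carries $Z_1$ to $Z_2$.
\end{setup}

\begin{setup}\label{const}{\bf Constants.}
By Hacon--M$^{\rm c}$Kernan \cite{HM}, Takayama \cite{Ta} and Tsuji,
there is an integer $r=r(n)$ such that $|rK|$ is birational on every
smooth $n$-fold of general type. Put
$$t=4k(n+1)+1,\qquad b=\big((2n+2)t^2\big)^n,\qquad c=(kt+1)b,$$
$$d_0=\big(rn(c+2)\big)^n.$$
Define $d(n,0)=1$ and $d(n,k)=\max\{d_0,\ c^{2k}d(n,k-1)\}$.
\end{setup}

\begin{defn}\label{series}
A {\it series of order $j$} on $X$ is an $n$-dimensional subvariety
$X'\subset\Sym^jX$ whose general member consists of $j$ distinct
points, and whose incidence variety $\Gamma\subset X'\times X$ is
irreducible and dominates $X$. Its {\it index} is the degree of
$\Gamma$ over $X$. A dominant $k$-valued map is {\it composed with}
$X'$ if it is the composite of a $(k/j)$-valued map to $X'$ and
$\Gamma$.

A series is {\it small} if $2\le j\le k$ and its index is at most
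$c^{2k}$. In that case $\Gamma$ is a $c^{2k}$-correspondence. A
dominant $k$-valued map is {\it simple} if it is not composed with
any small series.
\end{defn}

\begin{setup}\label{sesh}{\bf Seshadri constants.}
Let $X$ be of general type and put $V_a=H^0(X,aK_X)$. The canonical
model $X_{\rm can}$ exists by \cite{BCHM}. Let $L$ be its canonical
divisor, which is ample and $\bQ$-Cartier. We write $\epsilon(X)$ for
the supremum of the Seshadri constants $\epsilon(L;x)$ over the
smooth points of $X_{\rm can}$; see \cite[Chapter 5]{La}.

Suppose that $\epsilon(X)>c+1$. Since ampleness is an open condition,
$X$ and $X_{\rm can}$ have a common dense open subset $U$ on which
$\epsilon(L;x)>c+1$. We use two standard consequences.
\begin{itemize}
\item[(S1)] For $a\ge 2$, the space $V_a$ generates $1$-jets at each
point of $U$. This follows from Kawamata--Viehweg vanishing, since
$c\ge n$.
\item[(S2)] For distinct points $y_0,\dots,y_c\in U$ and for $m$
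large and divisible, $V_m$ maps onto
$\bigoplus_i\OO(mL)\otimes\OO/\mathfrak m_{y_i}^m$. Indeed, on the
blow-up of these points $L-\sum E_i$ is the average of the divisors
$L-(c+1)E_i$, and so it is ample.
\end{itemize}
\end{setup}

\begin{defn}\label{free}
Let $W_m^j\subset V_m\otimes V_m=H^0(X\times X,mK_{X\times X})$ be
the subspace of sections which vanish to order at least $j$ along the
diagonal $\Delta$. A dominant $k$-valued map $Z$ is {\it free with
respect to} $F\in W_m^{2km}$ if $F(f_i,f_j)\not\equiv 0$ for all
$i\ne j$. It is {\it free} if such $m$ and $F$ exist. Replacing $F$
by a power, we may take $m$ as divisible as we wish.
\end{defn}

\section{\bf The main technical tools}

Let $Z:Y\mv X$ be a $k$-valued map. For $u\in V_a$ we regard $f_i^*u$
as a rational section of the pull-back of $\Sym^a\Omega^n_Y$ to $Y'$.
For $F=\sum u_\alpha\otimes v_\alpha$ we put
$(f_i,f_j)^*F=\sum f_i^*u_\alpha\cdot f_j^*v_\alpha$. Given
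$F\in W_m^{2km}$ and $s\in V_{2m}$, define
$$\sigma_Z(F,s)=\prod_{i\ne j}(f_i,f_j)^*F\cdot\prod_i f_i^*s,$$
where the first product runs over ordered pairs. This is Galois
invariant, so it is a rational section of $\Sym^{2k^2m}\Omega_Y^n$.

\begin{lem}\label{tensor}
The section $\sigma_Z(F,s)$ is holomorphic on $Y$. If $Z$ is free
with respect to $F$ and $s'\neq 0$, then $\sigma_Z(F,s')\ne 0$ and
\begin{equation}\label{norm}
\frac{\sigma_Z(F,s)}{\sigma_Z(F,s')}=\prod_i f_i^*\Big(\frac{s}{s'}\Big).
\end{equation}
\end{lem}

\begin{proof}
We work near a general point of a prime divisor $\{z=0\}$ of $Y$. Let
$e_i$ be the length of the orbit of $f_i$ under the local monodromy.
Then $f_i$ is holomorphic in $z^{1/e_i}$ and the remaining
coordinates. The other members of its orbit are obtained by
multiplying $z^{1/e_i}$ by roots of unity. Let $\omega_i$ be a local
generator of $K_X$ at the limit point of $f_i$. Each branch occurs in
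$\sigma_Z(F,s)$ with weight $2(k-1)m+2m=2km$, so
$$\sigma_Z(F,s)=h\cdot\prod_i(f_i^*\omega_i)^{2km},$$
where $h$ is the product of the local coefficients of $F$ and $s$
evaluated on the branches. We have
$|f_i^*\omega_i|=O(|z|^{-(e_i-1)/e_i})$.

If $f_j$ is one of the $e_i-1$ other members of the orbit of $f_i$,
then $(f_i,f_j)$ is at distance $O(|z|^{1/e_i})$ from $\Delta$. The
corresponding factor of $h$ is therefore $O(|z|^{2km/e_i})$. Thus
$h=O(|z|^{2km\sum(e_i-1)/e_i})$, and $\sigma_Z(F,s)$ is bounded. It
extends in codimension one, hence everywhere.

If $Z$ is dominant, then $f_i^*\omega_i\ne0$. The last assertion
follows, since a symmetric algebra has no zero divisors.
\end{proof}

\begin{setup}\label{op}{\bf Differentiation.}
For $s_i\in V_{a_i}$, written in a local trivialization, the Jacobian
$$J(s_0,\dots,s_n)=\sum_{i=0}^n(-1)^ia_is_i\,
ds_0\wedge\dots\wedge\widehat{ds_i}\wedge\dots\wedge ds_n$$
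is a well-defined element of $V_{1+\sum a_i}$. Fixing
$s_1,\dots,s_n\in V_2$, we obtain first order differential operators
$$D=J(\,\cdot\,,s_1,\dots,s_n):V_a\longrightarrow V_{a+2n+1}.$$
Assume $\epsilon(X)>c+1$. By (S1), every tangent direction at a point
of $U$ is the symbol of such an operator. On $X\times X$ we let these
operators act on the second variable.

Let $F\in W_m^{tm}$ and $0\le j<m$. Take operators $D_1,\dots,D_j$
and sections $u\in V_{(2n+1)m}$, $v\in V_{(2n+1)(m-j)}$. We say that
$$(u\otimes v)\cdot D_1\cdots D_jF,$$
and its transpose under the exchange of the two factors, are {\it
derived from} $F$. Put $m'=(2n+2)m$. A derived section lies in
$V_{m'}\otimes V_{m'}$ and vanishes on $\Delta$ to order at least
$(t-1)m=2km'$. So it belongs to $W_{m'}^{2km'}$.
\end{setup}

\begin{lem}\label{codim}
If $\epsilon(X)>c+1$, then the codimension of $W_m^{tm}$ in
$V_m\otimes V_m$ is at most $(b+o(1))\frac{m^n}{n!}\dim V_m$ as
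$m\to\infty$.
\end{lem}

\begin{proof}
Choose $D_1,\dots,D_n$ with generically independent symbols. A
section $F\in W_m^j$ lies in $W_m^{j+1}$ if and only if
$$(D_1^{\alpha_1}\cdots D_n^{\alpha_n}F)|_\Delta\in V_{2m+(2n+1)j}$$
is zero whenever $|\alpha|=j$. For $j<tm$ this space embeds in
$V_{(2n+2)tm}$ by (S1). Hence the codimension is at most
$$\binom{tm+n-1}{n}\dim V_{(2n+2)tm}\ \sim\
\frac{(tm)^n}{n!}\big((2n+2)t\big)^n\dim V_m.\qedhere$$
\end{proof}

We shall apply the next theorem twice. In Section 4 we take
$P_m=W_m^{tm}$ and $G_m=W_m^{2km}$. In Section 5 we need smaller
subspaces.

\begin{thm}\label{key}
Assume $\epsilon(X)>c+1$. For $m\ge1$ let $P_m\subset W_m^{tm}$ and
$G_m\subset W_m^{2km}$ be linear subspaces such that
\begin{itemize}
\item[(1)] $\codim(P_m,V_m\otimes V_m)\le(c+o(1))\frac{m^n}{n!}\dim V_m$;
\item[(2)] $G_{(2n+2)m}$ contains all sections derived from elements
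of $P_m$;
\item[(3)] $G_m\cdot G_{m'}\subset G_{m+m'}$.
\end{itemize}
Then there is a set of at most $c^{2k}$ small series on $X$ with the
following property. Every dominant $k$-valued map to $X$ is either
composed with one of them, or free with respect to an element of some
$G_m$.
\end{thm}

\begin{proof}
Let $\cB\subset U\times U$ be the set of pairs $(x,y)$ such that
$$\mult_yF(x,\cdot)\ge m\quad\text{and}\quad\mult_xF(y,\cdot)\ge m$$
for all $m$ and all $F\in P_m$. It is closed and symmetric, and it
contains the diagonal.

{\bf Step 1.} {\it A general fibre $\cB_x$ has at most $c$ points.}

Let $\rho_m$ be the codimension in $V_m$ of
$\{F(x,\cdot):F\in P_m\}$ for general $x$. Evaluation at $\dim V_m$
general points in the first variable identifies $V_m\otimes V_m$ with
a sum of $\dim V_m$ copies of $V_m$. So $P_m$ has codimension at
least $\rho_m\dim V_m$, and (1) gives $\rho_m\le(c+o(1))m^n/n!$.

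If $x$ is very general and $\cB_x$ contains $c+1$ points, then (S2)
gives $\rho_m\ge(c+1)\binom{m+n-1}{n}$ for large divisible $m$. This
is a contradiction. By constructibility, $\#\cB_x\le c$ for all $x$
in a dense open subset $U_0\subset U$.

{\bf Step 2.} {\it The series.}

Regard $\cB$ as a graph with vertex set $U_0$ and a loop at each
vertex. A connected set of at most $k$ vertices containing $x$ is the
vertex set of a walk of length $2k$ starting at $x$. So there are at
most $c^{2k}$ such sets. Consider the series of order between $2$ and
$k$ whose general member is a connected subset of $U_0$. Counting
their members through a general point, we see that the indices of any
finite collection of them add up to at most $c^{2k}$. Hence they are
small, and there are at most $c^{2k}$ of them.

{\bf Step 3.} {\it The alternative.}

Let $Z:Y\mv X$ be a dominant $k$-valued map. Join $i$ and $j$ if
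$(f_i,f_j)$ maps the generic point of $Y'$ into $\cB$. This graph on
$\{1,\dots,k\}$ is Galois invariant, so all its connected components
have the same size $l$.

Suppose that $l\ge2$. For general $(y,x)\in Z$, let
$\Sigma(y,x)\subset Z(y)$ be the component containing $x$. The
closure $\Gamma$ of the image of the rational map
$(y,x)\mapsto(\Sigma(y,x),x)$ is irreducible and dominates $X$. It is
generically finite over $X$ by the count in Step 2. Its image in
$\Sym^lX$ is thus one of the series of Step 2, and $Z$ is composed
with it.

Suppose that $l=1$, and let $i\ne j$. A general value $(x,y)$ of
$(f_i,f_j)$ is not in $\cB$. Up to exchanging $x$ and $y$, some
$F\in P_m$ satisfies $\mult_yF(x,\cdot)<m$. By \ref{op} and (S1),
some section derived from $F$ does not vanish at $(x,y)$. Do this for
each pair, and raise the sections to powers of a common degree $m$.
They lie in $G_m$ by (2) and (3), and $Z$ is free with respect to a
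general linear combination of them.
\end{proof}

It remains to treat varieties with small Seshadri constant.

\begin{prop}\label{thin}
Let $X$ be of general type with $\epsilon(X)<e$, where $e\ge 1$. Then
there is a dominant, generically finite rational map
$X\dashrightarrow Q\times\bP^l$ of degree at most $(rne)^n$, with
$l\ge1$. In particular, condition {\rm(a)} of Theorem $\ref{severi}$
implies $\epsilon(X)>c+1$.
\end{prop}

\begin{proof}
In this proof $X$ is the canonical model, and $m$ runs over the
positive integers for which $mL$ is Cartier. The Hilbert scheme has
countably many components. So there are a smooth irreducible
quasi-projective variety $T$, an \'etale map $x:T\to X_{\rm reg}$,
and a flat family $\cC\subset T\times X$ of integral curves $C_\tau$
with
\begin{equation}\label{curves}
L\cdot C_\tau<e\,\mult_{x(\tau)}C_\tau .
\end{equation}

{\bf Step 1.} {\it Chains of curves define a fibration.}

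We construct subvarieties $\Delta=R_0\subsetneq R_1\subsetneq\cdots$
of $X\times X$. Given $R_i$, let $S$ be a component of
$\{(p,\tau):(p,x(\tau))\in R_i\}$. Since $x$ is \'etale, $S$
dominates both $R_i$ and $T$. The closure of
$$\{(p,z):(p,\tau)\in S,\ z\in C_\tau\}$$
is irreducible and contains $R_i$. If it is larger than $R_i$ for
some $S$, call it $R_{i+1}$. The process stops after at most $n$
steps, at a variety $R$.

Put $R^z=\{p:(p,z)\in R\}$. As the process has stopped,
$R^{x(\tau)}\subset R^z$ whenever $z\in C_\tau$. The general fibres
$R^z$ have the same pure dimension and the same degree, so equality
holds for general $(\tau,z)\in\cC$. Thus the rational map
$z\mapsto R^z$ to the Chow variety of $X$ contracts the general
$C_\tau$. So does the map $h:X\dashrightarrow Q$ with irreducible
general fibres given by its Stein factorization.

Let $X_z$ be the closure of the fibre of $h$ through a general point
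$z$. It has dimension $l\ge1$. For general $p\in X_z$ we have
$p\in R^p=R^z$. Conversely, induction on $i$ shows that $h(p)=h(z)$
for general $(p,z)\in R_i$. Hence $R^z=X_z$.

Let $X^\circ\subset X_{\rm reg}$ be a dense open set on which $h$ is
a smooth morphism with irreducible fibres. Shrinking $T$, we may
assume that $x(T)\subset X^\circ$ and $C_\tau\subset X_{x(\tau)}$.
For $s\in H^0(X,mL)$ and $z\in X^\circ$, let $\ord_zs$ be the
multiplicity of $s|_{X_z}$ at $z$.

{\bf Step 2.} {\it For very general $\tau_0$, for all $m$ and $s$,
and for all $z\in C_{\tau_0}\cap X^\circ$,}
\begin{equation}\label{step}
\ord_zs\ge\ord_{x(\tau_0)}s-em .
\end{equation}

For each $m$ and $q$, the spaces $\{s:\ord_{x(\tau)}s\ge q\}$ form a
vector bundle over a dense open subset of $T$. Let $\tau_0$ lie in
all these open sets, and suppose that $\ord_{x(\tau_0)}s\ge q$. Put
$\Phi=X_{x(\tau_0)}$, and let $T_0$ be a small affine neighbourhood
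of $\tau_0$ in $x^{-1}(\Phi)$. Extend $s$ to a family $s_\tau$,
$\tau\in T_0$, with $\ord_{x(\tau)}s_\tau\ge q$. This is a section
$\tilde s$ on $T_0\times\Phi$ with multiplicity at least $q$ along
the graph of $x$. We may assume $\tilde s\ne0$.

Let $q'$ be the multiplicity of $\tilde s$ along $\cC|_{T_0}$. Since
$\cC|_{T_0}$ dominates $\Phi$, the directions along $T_0$ span its
normal space at a general point. Hence some derivative of $\tilde s$
of order $q'$ with respect to $\tau$ does not vanish on $\cC|_{T_0}$;
compare \cite[Section 2]{EKL}. For general $\tau$ this derivative is
a section of $mL|_\Phi$ which is non-zero on $C_\tau$ and has
multiplicity at least $q-q'$ at $x(\tau)$. By \eqref{curves},
$q-q'\le em$. Since $\ord_zs\ge q'$, we obtain \eqref{step}.

{\bf Step 3.} {\it The degree of the fibres.}

By \eqref{step} and induction on $i$, a very general $(p,z)\in R_i$
satisfies $\ord_zs\ge\ord_ps-iem$ for all $m$ and $s$. Take $p$ very
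general. If $s|_{X_p}\ne0$, then $s$ does not vanish at a very
general $z\in X_p$, and so $\ord_ps\le nem$. For large $m$, every
section of $mL|_{X_p}$ extends to $X$. A dimension count now gives
$L^l\cdot X_p\le(ne)^l$.

The system $|rK_X|$ therefore maps $X_p$ birationally onto a variety
of degree at most $(rne)^l$. A general linear projection to $\bP^l$,
together with $h$, gives the required map. For the last assertion
take $e=c+2$.
\end{proof}

\section{\bf Proof of the main theorem, Part I: a fixed target}

In this section we prove Theorem \ref{main}(i). Fix $Y$, $n$ and $k$.
For each $n$-fold $X$ of general type, choose a subsystem of $|rK_X|$
which maps $X$ birationally onto a hypersurface of $\bP^{n+1}$. A
dominant $k$-valued map $Y\mv X$ then becomes a subvariety of
$Y\times\bP^{n+1}$.

\begin{lem}\label{bounded}
The subvarieties of $Y\times\bP^{n+1}$ which come from free maps have
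bounded degree, independently of $X$.
\end{lem}

\begin{proof}
Let $p=\dim Y$. Choose an ample divisor $A$ on $Y$ such that
$\Omega^n_Y$ embeds in a direct sum of copies of $\OO(A)$. Let $H$ be
the hyperplane class of $\bP^{n+1}$. Let $Z$ be free with respect to
$F\in W_m^{2km}$, where $r$ divides $m$. Let $s_0,s_1\in V_r$
correspond to two general hyperplanes.

The function $\phi=\prod_if_i^*(s_1/s_0)$ is the norm of $s_1/s_0$
from $Z$ to $Y$. The push-forwards to $Y$ of the two hyperplane
sections of $Z$ have no common component. So the polar divisor of
$\phi$ has $A$-degree $Z\cdot H\cdot A^{p-1}$. By \eqref{norm},
applied to $s_1^{2m/r}$ and $s_0^{2m/r}$, the function $\phi^{2m/r}$
is a quotient of two sections of $\OO(2k^2mA)$. Hence
$$Z\cdot H\cdot A^{p-1}\le rk^2A^p .$$
Also $Z\cdot A^p=kA^p$. The numbers $Z\cdot H^i\cdot A^{p-i}$ form a
log-concave sequence by the Khovanskii--Teissier inequalities
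\cite[Section 1.6]{La}. So they are at most $(rk)^ikA^p$.
\end{proof}

Let $\cH$ be the set of subvarieties of $Y\times\bP^{n+1}$ which
satisfy this degree bound, have degree $k$ over $Y$, and project onto
a hypersurface. It is a constructible subset of a finite union of
Chow varieties.

\begin{lem}\label{rigid}
Let $X$ be of general type, $T$ a smooth projective curve, and
$\cZ:Y\times T\mv X$ a $k$-valued map. Suppose that its classifying
map restricts, on $Y\times\{\tau_1\}$ and $Y\times\{\tau_2\}$, to the
classifying maps of dominant $k$-valued maps $Z_1$ and $Z_2$. If
$Z_1$ is free, then $Z_1=Z_2$.
\end{lem}

\begin{proof}
Let $Z_1$ be free with respect to $F\in W_m^{2km}$, where $r$ divides
$m$. By Lemma \ref{tensor}, $\sigma_\cZ(F,s)$ is holomorphic on
$Y\times T$. Its restrictions to the slices $Y\times\{\tau\}$ define
a morphism from $T$ to the vector space
$H^0(Y,\Sym^{2k^2m}\Omega^n_Y)$, which must be constant.

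Near a general point of $Y\times\{\tau_i\}$ the branches of $\cZ$ are
holomorphic, since their values are distinct, and they restrict to
the branches of $Z_i$. Thus $\sigma_{Z_1}(F,s)=\sigma_{Z_2}(F,s)$ for
all $s\in V_{2m}$. In particular $Z_2$ is also free with respect to
$F$. By \eqref{norm}, for general $y$ the two polynomials
$$s\longmapsto\prod_{x\in Z_i(y)}s(x)\qquad(i=1,2)$$
on $V_{2m}$ are proportional. So they have the same linear factors.
Since $|2mK_X|$ is birational, $Z_1(y)=Z_2(y)$.
\end{proof}

\begin{prop}\label{count}
There is an integer $N_0=N_0(Y,n,k)$ such that every $n$-fold of
general type receives at most $N_0$ free $k$-valued maps from $Y$.
\end{prop}

\begin{proof}
Divide $\cH$ into finitely many locally closed subsets, on each of
which taking the image in $\bP^{n+1}$ is a morphism to a space of
hypersurfaces. The fibres of these morphisms have a bounded number of
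irreducible components. A free map is an isolated point of its fibre.
Otherwise we could apply Lemma \ref{rigid} to the smooth completion
of a curve through it in that fibre.
\end{proof}

\begin{setup}\label{induction}{\bf Proof of Theorem \ref{main}(i).}
We use induction on $k$, with $d(n,k)$ as in \ref{const}. Let $X$
satisfy the hypothesis of the theorem. Then $X$ is of general type,
and it satisfies condition (a) of Theorem \ref{severi} because
$d\ge d_0$. By Proposition \ref{thin}, $\epsilon(X)>c+1$.

Let $X'$ be a small series on $X$. Degrees multiply under composition
of correspondences, and $d(n,k)\ge c^{2k}d(n,k-1)$. So $X'$ has no
$d(n,k-1)$-correspondence with a variety which is not of general
type. In other words, $X'$ satisfies the hypothesis of the theorem
for every $k'<k$.

By Lemma \ref{codim} we may apply Theorem \ref{key} with
$P_m=W_m^{tm}$ and $G_m=W_m^{2km}$. A dominant $k$-valued map
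$Y\mv X$ is then either free, or determined by a dominant map with
fewer values to one of at most $c^{2k}$ small series. For $k=1$ the
second case does not occur. By Proposition \ref{count} we can take
$N(1)=N_0(Y,n,1)$ and
$$N(k)=N_0(Y,n,k)+c^{2k}\max_{k'<k}N(k').$$
\end{setup}

\section{\bf Proof of the main theorem, Part II: a moving target}

\begin{setup}\label{bundles}{\bf Direct images.}
For a vector bundle $\cE$ on a smooth projective curve $T$, let
$\cE^{\ge\lambda}$ be the step of its Harder--Narasimhan filtration
which collects the slopes $\ge\lambda$. Homomorphisms preserve these
subbundles, and
$$\cE^{\ge\lambda}\otimes\cE'^{\,\ge\lambda'}\subset
(\cE\otimes\cE')^{\ge\lambda+\lambda'}.$$
The bundle $\cE$ is nef if and only if $\cE=\cE^{\ge0}$.

Let $\pi:\cX\to T$ be a fibration with $\cX$ smooth and with general
fibre of general type. Put $\cE_a=\pi_*\omega_{\cX/T}^{a}$. We quote
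two theorems.
\begin{itemize}
\item[(F1)] Every $\cE_a$ with $a\ge1$ is nef (Fujita, Kawamata
\cite{Ka}).
\item[(F2)] If $\deg\cE_a=0$ for all $a\ge 1$, then after a finite
base change $\cX$ is birational over $T$ to a product (Koll\'ar
\cite{Ko}).
\end{itemize}
\end{setup}

The results of Section 3 apply to the geometric generic fibre of
$\pi$, since the algebraic closure of $\bC(T)$ is isomorphic to
$\bC$.

\begin{prop}\label{isotrivial}
Let $\cZ:Y\times T\mv\cX$ be a $k$-valued map which commutes with the
projections to $T$. Suppose that the geometric generic fibre $(X,Z)$
of $(\cX,\cZ)$ satisfies {\rm(a)} and {\rm(b)} of Theorem
$\ref{severi}$. Then, after a finite base change, $\cX$ is birational
over $T$ to a product.
\end{prop}

\begin{proof}
By Abhyankar's lemma we may assume, after a base change, that the
normalization of $\cZ$ is unramified over the generic point of each
$Y\times\{\tau\}$. Put
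$$\mu=\sup_a\frac{\mu_{\max}(\cE_a)}{a}\ \ge 0 .$$
This number is finite. Indeed, if an integer $\lambda$ satisfies
$\lambda<\mu_{\max}(\cE_a)+1-g(T)$, then
$aK_{\cX/T}-\lambda\pi^*(\tau)$ has a section by Riemann--Roch, and
its degree with respect to a fixed polarization is non-negative. If
$\mu=0$, we conclude by (F1) and (F2). We assume $\mu>0$ and derive a
contradiction.

{\bf Step 1.} {\it An upper bound for slopes.}

Let $\cW_m^j\subset\cE_m\otimes\cE_m$ be the subbundle with geometric
generic fibre $W_m^j$. The Jacobian of \ref{op}, formed with relative
differentials and followed by the natural map
$\Omega^n_{\cX/T}\to\omega_{\cX/T}$, is a homomorphism
\begin{equation}\label{relJ}
\cE_a\otimes\cE_2^{\otimes n}\longrightarrow\cE_{a+2n+1}.
\end{equation}
By Proposition \ref{thin}, $\epsilon(X)>c+1$. Differentiating $j$
times and restricting to the diagonal, as in Lemma \ref{codim}, we
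get an injection
$$\cW_m^j/\cW_m^{j+1}\hookrightarrow
(\cE_2^{\otimes nj})^\vee\otimes\cE_{2m+(2n+1)j}.$$
As $\cE_2$ is nef, for $j<tm$ all slopes of the target are at most
$(2n+2)tm\mu$. So, if $q_m$ is the rank of
$(\cE_m\otimes\cE_m)/\cW_m^{tm}$, then the degree of this quotient is
at most $(2n+2)tm\mu\,q_m$.

{\bf Step 2.} {\it The map is free with respect to a section of
controlled slope.}

Put
$$\cP_m=(\cW_m^{tm})^{\ge-(2n+2)m\mu/k},\qquad
\cG_m=(\cW_m^{2km})^{\ge-m\mu/k},$$
and let $P_m$ and $G_m$ be their geometric generic fibres. We check
the conditions of Theorem \ref{key}. Let $q_m'$ be the rank of
$\cW_m^{tm}/\cP_m$. Since $\cE_m\otimes\cE_m$ is nef, Step 1 gives
$$0\le\deg\big((\cE_m\otimes\cE_m)/\cP_m\big)\le
(2n+2)m\mu\Big(tq_m-\frac{q_m'}{k}\Big).$$
Thus $q_m+q_m'\le(kt+1)q_m$. Condition (1) follows from Lemma
\ref{codim} and the definition of $c$.

Put $m'=(2n+2)m$. By \eqref{relJ}, the sections derived from $P_m$
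lie in the images of homomorphisms
$\cP_m\otimes\mathcal N\to\cW_{m'}^{2km'}$, where $\mathcal N$ is a
tensor product of bundles $\cE_a$. Such an $\mathcal N$ is nef, so
these images lie in $\cG_{m'}$. This is (2). Condition (3) holds
because slopes add under tensor products.

Since $Z$ is simple, it is free with respect to some $F\in G_m$, and
we may take $m$ as divisible as we wish.

{\bf Step 3.} {\it The contradiction.}

Choose $a$ with $\cE_a^{\ge a\mu/2}\ne0$, and let $a$ divide $m$.
Powers of a non-zero section are non-zero, so
$\mathcal S=\cE_{2m}^{\ge m\mu}$ is non-zero. The tensor
$\sigma_Z(F,s)$ is homogeneous of degree $k(k-1)$ in $F$ and of
degree $k$ in $s$. By Lemma \ref{tensor} and Step 2 it defines, over
the generic point of $T$, a non-zero homomorphism
$$\sigma:\Sym^{k(k-1)}\cG_m\otimes\Sym^k\mathcal S\longrightarrow
H^0(Y,\Sym^{2k^2m}\Omega^n_Y)\otimes\OO_T .$$

We claim that $\sigma$ is regular at every $\tau\in T$. It suffices
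to test this near a general point of $Y\times\{\tau\}$. There the
branches of $\cZ$ are holomorphic maps to $\cX$ over $T$, by our
first reduction. As $Y\times T\to T$ is a submersion, so is $\pi$ at
their images, where therefore $\omega_{\cX/T}=\Omega^n_{\cX/T}$.
Local sections of the bundles $\cE_a$ thus pull back to holomorphic
relative tensors. This proves the claim.

All slopes of the source of $\sigma$ are at least
$$-k(k-1)\frac{m\mu}{k}+km\mu=m\mu>0 .$$
Such a bundle has no non-zero homomorphism to a trivial bundle. This
is the required contradiction.
\end{proof}

\begin{setup}{\bf Proof of Theorem \ref{severi}.}
If $(X,Z)$ satisfies (a) and (b), then $Z$ is free by Proposition
\ref{thin}, Lemma \ref{codim} and Theorem \ref{key}. So it defines a
point of $\cH$. Suppose that there are infinitely many pairwise
inequivalent pairs. Then their points are dense in some irreducible
locally closed subset $\cH_0\subset\cH$ of positive dimension.

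After shrinking $\cH_0$, it carries a smooth projective family of
resolutions of the corresponding hypersurfaces, and a flat family of
dominant $k$-valued maps from $Y$ to its fibres. All the fibres are
of general type, by the invariance of plurigenera \cite{Siu}. Choose
a countable algebraically closed field $k_0\subset\bC$ over which
these families are defined.

Let $h_1,h_2\in\cH_0$ be the points of two of our pairs. Take an
irreducible curve in $\cH_0$ through $h_1$, $h_2$ and a point which
is generic over $k_0$. Pull the families back to its normalization
and compactify them to $\cX\to T$ and $\cZ:Y\times T\mv\cX$. The
geometric generic fibre satisfies (a) and (b). For otherwise, the map
to a ruled variety or the factorization through a small series would
be defined over a finitely generated extension of $k_0(\cH_0)$. It
would then specialize to all members over a dense open subset of
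$\cH_0$, and so to one of our pairs.

By Proposition \ref{isotrivial}, after a base change there is a
birational map $\cX\dashrightarrow X\times T$ over $T$, where $X$ is
a smooth complex $n$-fold. Let $\tau_1,\tau_2\in T$ lie over
$h_1,h_2$. A divisor contracted by a birational map between smooth
varieties is ruled (Abhyankar; see \cite{MM}). The fibres
$\cX_{\tau_i}$ are of general type, so they are mapped birationally
onto $X$. Now $\cZ$ becomes a $k$-valued map $Y\times T\mv X$ whose
restrictions at $\tau_1$ and $\tau_2$ are equivalent to our two
pairs. These restrictions coincide by Lemma \ref{rigid}, a
contradiction.
\end{setup}

\begin{setup}{\bf Proof of Theorem \ref{main}(ii).}
Let the maps $Z_\nu:Y\mv X_\nu$ represent the finitely many classes
given by Theorem \ref{severi} for the degrees $1,\dots,k$. We use
induction on $k$. If $Z$ is simple, then $(X,Z)$ is equivalent to one
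of these pairs.

Otherwise $Z$ is the composite of a map $Z':Y\mv X'$ with fewer
values and a $c^{2k}$-correspondence, where $X'$ is a small series.
By \ref{induction} the induction hypothesis applies to $Z'$, which is
therefore the composite of some $Z_\nu$ and a
$d(n,k-1)$-correspondence. The composite of the two correspondences
is irreducible, being dominated by $Z$. Its degrees are at most
$c^{2k}d(n,k-1)\le d(n,k)$. This completes the proof of Theorem
\ref{main}.
\end{setup}

\section{\bf An application, examples and open problems}

\begin{setup}{\bf Proof of Corollary \ref{app}.}
A curve or surface $X'$ which is not of general type has
$\cg(X')\le2$; see \cite[Section 1]{CM}. If $\Gamma$ is a
$d$-correspondence between $X'$ and $X$, then
$\cg(X)\le\cg(\Gamma)\le2d$. So the first assertion follows from
Theorem \ref{main}(i), since $d(n,k)$ increases with $k$.

If $\cg(X)\le k$, there is a covering family of curves $\cC\to B$ of
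$X$ with a rational map $\cC\dashrightarrow B\times\bP^1$ over $B$ of
degree at most $k$. This gives a dominant map $B\times\bP^1\mv X$
with at most $k$ values, which is not constant along $\bP^1$.
Composing it with the automorphisms of $\bP^1$ gives infinitely many
such maps. This argument is valid in every dimension.
\end{setup}

The first example shows that the hypothesis of Theorem \ref{main} is
satisfied in every dimension.

\begin{exmp}
Let $X\subset\bP^{n+1}$ be a smooth hypersurface with $K_X=\OO(e)$
and $e\ge2d$. For general linear forms $\ell_0,\ell_1$, a given
$d$-correspondence $\Gamma:X'\mv X$ is free with respect to
$$F=(\ell_0\otimes\ell_1-\ell_1\otimes\ell_0)^e .$$
The tensors $\sigma_\Gamma(F,s)$ are pluricanonical forms on a
resolution of $X'$. By \eqref{norm} their ratios determine
$\Gamma(x')$, so they define a generically finite map. Hence $X'$ is
of general type.
\end{exmp}

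\begin{exmp}
The correspondences in Theorem \ref{main}(ii) cannot be omitted. Let
$Y$ be a curve of gonality greater than $2d(1,2)$. Every double cover
$X\to Y$ has gonality at least that of $Y$, so it satisfies the
hypothesis. The inverse of the covering is a $2$-valued map $Y\mv X$,
and the genus of $X$ is unbounded.
\end{exmp}

\begin{setup}{\bf Open problems.}
\begin{itemize}
\item[(1)] We have shown that the hypothesis of Theorem \ref{main} is
necessary only for $n\le2$. Is there $k=k(n)$ such that every
$n$-fold which is not of general type receives, from some variety,
infinitely many dominant maps with at most $k$ values?
\item[(2)] Can $d(n,k)$ be taken polynomial in $k$?
\item[(3)] When $\dim Y=n$, how does the best constant $N$ grow with
the canonical volume of $Y$?
\end{itemize}
\end{setup}

\end{document}
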